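\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Bounding Multiple Unicasts through\\ Large Acyclic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Shanmugam--Dimakis bound for multiple unicast network coding. On a network with $m$ links, this upper bound on the linear sum rate is computable in polynomial time and lies within a factor $\log m\log\log m$ of the best rate with correlated sources. The original proof rests on index coding duality, an algorithm for fractional cycle packing, and Seymour's integrality gap theorem. Our proof assumes none of these. Its core is a short induction, adapted from metric Ramsey theory, that finds a large acyclic set in an unweighted digraph with no short cycles. We obtain the stated factor with leading constant one, in binary logarithms, for every $m\ge3$.
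\end{abstract}

\section{Introduction}

In a multiple unicast network, several sources share a directed acyclic graph, and each has a message for its own destination. Shanmugam and Dimakis~\cite{SD} bounded the best linear sum rate $R^{MU}$ by the best joint entropy rate $R^{CO}$ of a relaxation in which the sources may be correlated. Their main theorem~\cite[Thm.~2]{SD} approximates $R^{CO}$ in polynomial time within a factor $\log m\log\log m$, where $m$ is the number of links.

Their proof views a correlated code as a locally repairable code, dualizes it to an index code, and applies the approximation of Chaudhry \textit{et al.}~\cite{CASL}. That result uses an algorithm for fractional cycle packing~\cite{NY} and Seymour's theorem~\cite{Seymour}, which compares the fractional packing number with the size of a smallest feedback set. Seymour's theorem contains the difficulty. Mazumdar's related approximation for storage codes~\cite{Mazumdar} relies on it as well. The later $O(\log^2K)$ factor for $K$ sources~\cite{SAD} relies on a rounding theorem of Even \textit{et al.}~\cite{ENSS}.

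The usual proofs of Seymour's bound and its relatives cut the graph recursively and account for what is \emph{deleted}. In~\cite{Seymour,ENSS}, a region is grown in a weighted graph, and an analytic lemma supplies a radius at which the cut can be charged to a potential of type $x\log x\log\log x$. Recent work on directed low-diameter decompositions gives other routes. Bringmann \textit{et al.}~\cite{BFHL} combine a potential argument, which decomposes the graph into lopsided expanders, with a scale-by-scale bound on their diameter. Li~\cite{Li} cuts random balls at $\log\log n$ scales.

\subsection{Our Contributions:}
\noindent We prove the main theorem of~\cite{SD} from first principles. The simplification comes from counting the vertices that are \emph{kept}. We keep a ball, discard the next layer, keep the exterior, and recurse. If the ball holds a fraction $a$ of the vertices, and the ball with its next layer holds a fraction $a'\le a^\theta$, where $0<\theta\le1$, then the whole inductive calculation is
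\begin{equation}\label{eq:key}
a^\theta+(1-a')^\theta\ \ge\ a'+(1-a')\ =\ 1 .
\end{equation}
No cut is charged to anything, and there are no weights, integrals or random choices in the induction. The two logarithmic factors appear afterwards, from two uses of $1-e^{-x}\le x$. The code is then built by repeatedly choosing a lightest cycle, so linear programming is not needed either.

Inequality~\eqref{eq:key} and the recursion around it come from Bartal, Bollob\'as and Mendel~\cite[Lemma~3]{BBM}, who used them to find large tree-like subsets of metric spaces. We transfer their argument to digraphs and observe that, with $\theta$ near $1$, it yields Seymour's bound. We also grow the ball from a path instead of a point. This makes the estimate invariant under scaling, so that weights can be handled with no rounding. Acyclic sets of size $n^{1-O(\log\log n)/g}$ in digraphs of order $n$ and girth $g$ can already be obtained from the randomized decompositions of Haeupler \textit{et al.}~\cite{HHWZ}; what we contribute is the short proof.

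The remaining ingredients are known, and we prove them in full. Replacing weights by paths is standard (see, \textit{e.g.},~\cite{BFHL}). The two coding bounds in Lemma~\ref{lem:codes} appear in various forms in~\cite{BBJK,Riis,CASL,Mazumdar}. Lemma~\ref{lem:greedy} is the multiplicative weights method, as used for packing by Garg and K\"onemann~\cite{GK}.

\section{Definitions}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. Paths and cycles are directed. A vertex set in a digraph is \emph{acyclic} if it contains no cycle. Its complement is then a \emph{feedback vertex set}. The minimum size of a feedback vertex set is denoted by $\tau$. The following definitions restate the model of~\cite{SD} over an arbitrary finite field $\Sigma$.

\begin{definition}
A \emph{multiple unicast network} $\mathcal G$ is a directed acyclic multigraph of unit capacity links, with sources $s_1,\dots,s_K$ and destinations $d_1,\dots,d_K$, where $s_i\ne d_i$. In addition, a set $\mathcal E_i$ of $\mathrm{mincut}(s_i,d_i)$ \emph{source links} enters $s_i$. These have no tail. The set of all links, source links included, is $\mathcal L$, and $m=|\mathcal L|$. \hfill$\lozenge$
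\end{definition}

For $e\in\mathcal E_i$, let $S_e$ be the set of links entering $d_i$. For any other link $e$, let $S_e$ be the set of links entering the tail of $e$. The \emph{recoverability graph} $\bar G$ has vertex set $\mathcal L$ and an arc from $e$ to each member of $S_e$.

\begin{definition}
A vector linear \emph{correlated unicast code} of block length $p$ is a subspace $\mathcal C\subseteq(\Sigma^p)^{\mathcal L}$ on which each coordinate $\mathbf z_e\in\Sigma^p$ is a linear function of $(\mathbf z_f)_{f\in S_e}$. Its rate is $(\dim\mathcal C)/p$. It is a \emph{multiple unicast code} if, moreover, the blocks $(\mathbf z_e)_{e\in\mathcal E_i}$ of different sources are independent. The suprema of the rates of these two kinds of codes are $R^{CO}(\mathcal G)$ and $R^{MU}(\mathcal G)$, respectively. \hfill$\lozenge$
\end{definition}

For a source link, the condition on $\mathbf z_e$ expresses decoding at the destination. For any other link, it expresses encoding at the tail.

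\section{Large Acyclic Sets and Light Cycles}

The following theorem is the core of the proof.

\begin{theorem}\label{thm:acyclic}
Let $b,h$ be positive integers and let $0<\theta\le1$. Let $D$ be a digraph on $n\ge b$ vertices with no cycle of length less than $2(b+h)$. If $\theta^h\log(n/b)\le1$, then $D$ has an acyclic set of size at least $b\,(n/b)^\theta$.
\end{theorem}

\begin{IEEEproof}
We fix $b,h,\theta$ and use induction on $n$. If $D$ is acyclic, take all its vertices. Otherwise, take $2b$ consecutive vertices on a cycle. Call the first $b$ of them $P$ and the last $b$ of them $Q$. Let $B_i$ be the set of vertices reachable from $Q$ in at most $i$ steps, and let $B'$ be the set of vertices that reach $P$ in at most $h$ steps.

The sets $B_h$ and $B'$ are disjoint, since a common vertex would give a closed walk through $P$ and $Q$ of positive length at most $h+(2b-1)+h$. Reversing all arcs exchanges the roles of these two sets, so we may assume $|B_h|\le n/2$.

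Put $a_i=|B_i|/n$. Some $i$ with $0\le i<h$ satisfies $a_{i+1}\le a_i^\theta$, for otherwise
\[
a_h>a_0^{\theta^h}=(b/n)^{\theta^h}\ge1/2 .
\]
The sets $B_i\supseteq Q$ and $V(D)\setminus B_{i+1}\supseteq P$ are disjoint. Each therefore has at least $b$ and fewer than $n$ vertices, and the induction hypothesis gives an acyclic set inside each. No arc goes from $B_i$ to $V(D)\setminus B_{i+1}$, so the union of the two acyclic sets is acyclic. By~\eqref{eq:key}, its size is at least
\[
b\,(n/b)^\theta\left(a_i^\theta+(1-a_{i+1})^\theta\right)\ \ge\ b\,(n/b)^\theta .
\]
This completes the induction.
\end{IEEEproof}

Taking complements shows that a digraph with large $\tau$ has a light cycle under any vertex weights. Here the weight of a cycle is the sum of the weights of its vertices. For $\tau\ge2$, put
\[
\alpha=2+2\ln\tau\cdot\ln\log\tau .
\]

\begin{lemma}\label{lem:light}
Give the vertices of a digraph with $\tau\ge2$ positive rational weights $w(v)$ of total $W$. Then some cycle has weight at most $\alpha W/\tau$.
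\end{lemma}

\begin{IEEEproof}
Scale the weights so that all are integer multiples of $2\tau$. Let $g$ be the least weight of a cycle, and define the integers $b=W/\tau$ and $h=g/2-b$. Since $g=2(b+h)$, we must show that $h\le b\ln\tau\cdot\ln\log\tau$. We may assume $h\ge1$.

Replace each vertex $v$ by a path on $w(v)$ vertices. Arcs into $v$ now enter the first vertex of this path, and arcs out of $v$ leave the last. The new digraph has $W$ vertices, and its shortest cycle has length $g$. Each of its feedback vertex sets has size at least $\tau$, because the paths that it meets give a feedback vertex set of the original digraph.

Theorem~\ref{thm:acyclic}, with $\theta=(\log\tau)^{-1/h}$, gives an acyclic set of size at least $b\tau^\theta=W\tau^{\theta-1}$. Using $1-e^{-x}\le x$ twice,
\[
\frac{\tau}{W}\ \le\ 1-\tau^{\theta-1}\ \le\ (1-\theta)\ln\tau\ \le\ \frac{\ln\log\tau}{h}\,\ln\tau .
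\]
As $\tau/W=1/b$, this is the required bound on $h$.
\end{IEEEproof}

\textbf{Remark:} By continuity, the lemma holds for nonnegative real weights. An optimal fractional feedback vertex set has total weight $\tau^*$ and gives every cycle weight at least $1$. Hence $\tau\le\alpha\tau^*$, which recovers Seymour's bound $\tau=O(\tau^*\log\tau^*\log\log\tau^*)$ as $\tau^*\to\infty$. We do not use this consequence.

\section{Bounding the Linear Sum Rate}

In this section, $\tau$ refers to the recoverability graph $\bar G$ of the network. We first relate codes to the cycles of $\bar G$.

\begin{lemma}\label{lem:codes}
(a) $R^{CO}(\mathcal G)\le\tau$.

(b) Let $C_1,\dots,C_T$ be cycles of $\bar G$, repetitions allowed, with every vertex on at most $p$ of them. Then there is a correlated unicast code of rate $T/p$.
\end{lemma}

\begin{IEEEproof}
(a) If a codeword has $\mathbf z_e\ne0$, then $\mathbf z_f\ne0$ for some $f\in S_e$. So the support of a nonzero codeword contains a cycle. Projection onto a minimum feedback vertex set is therefore injective, and $\dim\mathcal C\le p\tau$.

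(b) Given $x_1,\dots,x_T\in\Sigma$, let link $e$ carry the symbols $x_j$ with $e\in C_j$, padded with zeros to length $p$. Each such $x_j$ is also carried by the successor of $e$ on $C_j$, which belongs to $S_e$. So the code is valid. Every $x_j$ appears on some link, so its dimension is $T$.
\end{IEEEproof}

We choose the cycles greedily. The enlarged digraph of Lemma~\ref{lem:light} enters only the analysis and is never constructed.

\begin{lemma}\label{lem:greedy}
If $\tau\ge1$, a correlated unicast code of rate $r\ge1$ can be computed in polynomial time such that $\tau/r\le1.01\alpha+0.1$ whenever $\tau\ge2$.
\end{lemma}

\begin{IEEEproof}
Give each vertex of $\bar G$ weight $1$. Repeat the following $T=1000m^2$ times: choose a cycle of least weight, and multiply the weights of its vertices by $1.01$. Each round takes one shortest path computation per arc, on rationals of $O(T)$ bits. Let $p$ be the largest number of rounds in which any one vertex is used. Lemma~\ref{lem:codes}(b) gives a code of rate $r=T/p\ge1$.

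Suppose $\tau\ge2$. By Lemma~\ref{lem:light}, each round multiplies the total weight by at most $1+\alpha/(100\tau)$. Comparing the heaviest vertex with the total at the end gives
\[
1.01^{\,p}\le m\,e^{\alpha T/(100\tau)} .
\]
Take logarithms and use $\ln1.01\ge1/101$ and $\tau\ln m\le m^2/2$. This gives
\[
\frac\tau r=\frac{\tau p}{T}\le1.01\alpha+\frac{101\,\tau\ln m}{T}\le1.01\alpha+0.1 ,
\]
as claimed.
\end{IEEEproof}

Since $r\le R^{CO}\le\tau\le m$, we now have an approximation within $O(\log m\log\log m)$. To obtain the theorem as stated in~\cite{SD}, it remains only to check the constant.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be a multiple unicast network with $m\ge3$ links, and put $\Lambda=\log m\cdot\log\log m$. A number $r$, together with a correlated unicast code of rate $r$, can be computed in polynomial time such that
\[
R^{MU}(\mathcal G)\ \le\ R^{CO}(\mathcal G)\ \le\ r\Lambda\ \le\ R^{CO}(\mathcal G)\,\Lambda .
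\]
\end{theorem}

\begin{IEEEproof}
Take the zero code and $r=0$ if $\bar G$ is acyclic, and the code of Lemma~\ref{lem:greedy} otherwise. The first inequality holds by definition, and the last holds because $r$ is the rate of a code. By Lemma~\ref{lem:codes}(a), it suffices to prove $\tau\le r\Lambda$. This is clear for $\tau\le1$, as $\Lambda\ge1$. So let $\tau\ge2$.

We claim that $\tau\le m/2$. Order the nodes of $\mathcal G$ topologically, and consider an arc $(e,f)$ of $\bar G$. If $e$ is not a source link, the head of $f$ is the tail of $e$, so it precedes the head of $e$. If $e\in\mathcal E_i$, then $\mathrm{mincut}(s_i,d_i)>0$, so the head $d_i$ of $f$ follows the head $s_i$ of $e$. Every cycle of $\bar G$ thus contains links of both kinds. Each kind is a feedback vertex set, and the claim follows.

At $m=3,4,6,8,10,12,14$, the increasing function $\Lambda$ is at least $1,2,3,4,5,6,7$, respectively. Hence for $m<16$ we have $\tau\le\lfloor m/2\rfloor\le\Lambda\le r\Lambda$.

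For $m\ge16$ we have $\Lambda\ge8$ and
\[
\log\tau\cdot\log\log\tau\le(\log m-1)\log\log m\le\Lambda-2 .
\]
Since $2(\ln2)^2<0.961$, it follows that $\alpha\le2+0.961(\Lambda-2)$. Lemma~\ref{lem:greedy} now gives $\tau/r\le0.971\Lambda+0.18\le\Lambda$.
\end{IEEEproof}

The assumption $m\ge3$ is necessary: a single link from $s_1$ to $d_1$, with its source link, has $R^{CO}=1$ and $\Lambda=0$. The number $r$ does not depend on the field, and the code only copies symbols.

\textbf{Remark:} We did not need the duality theorem~\cite[Thm.~1]{SD}, but it also has a brief proof. One linear map factors through another exactly when it vanishes on the kernel of the other. Let $\mathbf V$ be a generator matrix of a subspace $\mathcal C$. Then $\mathbf x_i$ is a linear function of the broadcast $\mathbf{Vx}$ and the side information $\mathbf x_{S_i}$ exactly when every $\mathbf z\in\ker\mathbf V=\mathcal C^\perp$ with $\mathbf z_{S_i}=0$ has $\mathbf z_i=0$. By the same principle, this holds exactly when $\mathbf z_i$ is a linear function of $\mathbf z_{S_i}$ on $\mathcal C^\perp$.

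\section{Conclusion}
We derived the Shanmugam--Dimakis bound from one induction on unweighted digraphs and a greedy choice of cycles. The induction replaces Seymour's theorem, and its constant is small enough to give the factor $\log m\log\log m$ as stated. As in~\cite{SD}, the approximation guarantee concerns $R^{CO}$. Over a fixed field, $R^{MU}$ can be smaller than $R^{CO}$ by a factor polynomial in the number of sources~\cite{SAD}.

\end{document}
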